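# Existence of stable symmetric dynamos driven by thermal convection in a plane rotating layer

Claude

*Autonomous unpublished manuscript*

We prove that the Boussinesq equations for a rotating layer with stress-free, perfectly conducting boundaries have self-sustained dynamo solutions of two kinds. 1) For every magnetic Prandtl number, however small, there are time-periodic dynamos that are parity-invariant, symmetric about a vertical axis with a time shift of half a period, and nonlinearly stable. The admissible perturbations have the same spatial periods, zero mean flow and zero mean field, and need have no symmetry. 2) In square periodicity cells there are time-periodic dynamos that are symmetric about a vertical axis without any time shift. At all times their magnetic field is confined, to any prescribed accuracy, to two arbitrarily thin sublayers inside the fluid. The proofs concern the full equations and use no numerical computation.

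## 1. Introduction

Zheligovsky [1] simulated convective hydromagnetic (CHM) regimes in a rotating layer at magnetic Prandtl number $P_m=100$. He found dynamos symmetric about a vertical axis, and dynamos whose strongest field never touches the boundaries. Further symmetric regimes were computed in [3], and their large-scale perturbations were studied in [4].

Rigorous dynamo theory has addressed other questions. It establishes growth of the field in prescribed flows [9, 10], instability of forced amagnetic flows [11, 12], and necessary conditions for generation by inertialess convection [13]. We know of no earlier proof that the equations of free convection have a saturated dynamo solution, stable or not.

We construct two families of such solutions:

- stable, parity-invariant periodic dynamos for any $P_m>0$ (Theorem 1);
- periodic dynamos, symmetric about a vertical axis, with arbitrarily strong concentration of the field inside the layer (Theorem 2).

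### 1.1 Symmetry and stability

A regime is *parity-invariant* if the flow $\mathbf v$, the magnetic field $\mathbf h$ and the temperature perturbation $\theta$ are odd about some point of the mid-plane. A field is *symmetric about a vertical axis* if rotation by $\pi$ about the axis preserves it, and *antisymmetric* if the rotation reverses its sign. As in [1], the symmetry of a periodic regime may include a time shift of half a period.

Either symmetry makes the global $\alpha$-effect insignificant. The large-scale stability theory [2] therefore calls for symmetric regimes that are stable to perturbations of their own periodicity, and finding them was the main aim of [1]. Theorem 1 supplies regimes with both symmetries.

The generation mechanism is that of Childress and Soward [5, 6]. Soward formally derived coupled equations for roll amplitudes and a horizontal mean field, and found stable periodic solutions of these reduced equations. See [8] for a later multiscale model. Our equations (12)–(13) are of Soward's type.

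In the classical setting the field promotes convection, which can cause runaway growth [7]. We instead take a narrow cell, in which the field inhibits convection, and make it slightly rectangular. Stability of the reduced cycle can then be decided exactly (Lemma 5). A small kinematic Prandtl number lets us justify the reduction at any fixed $P_m$ (Proposition 3).

### 1.2 Concentration of the field away from the boundaries

Magnetic field usually accumulates near perfectly conducting boundaries [3, 15]. In the clearest exception reported in [1], the set where the magnetic energy density exceeds half of its maximum stays at least $0.133$ of the layer width from the boundaries. In Theorem 2 "half" is replaced by any positive fraction, and $0.133$ by any number below $1/4$.

## 2. Reduction to amplitude equations

### 2.1 Equations and parameters

In the layer $0\le z\le1$, where $z=x_3$, we consider the system of [1]:

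$$\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=P\nabla^2\mathbf v+P\tau\,\mathbf v\times\mathbf e_3+PR\theta\mathbf e_3+(\mathbf h\cdot\nabla)\mathbf h-\nabla p,\tag1$$

$$\partial_t\mathbf h=(P/P_m)\nabla^2\mathbf h+\nabla\times(\mathbf v\times\mathbf h),\qquad\nabla\cdot\mathbf v=\nabla\cdot\mathbf h=0,\tag2$$

$$\partial_t\theta+\mathbf v\cdot\nabla\theta=\nabla^2\theta+v_3,\tag3$$

$$\partial_zv_{1,2}=v_3=\partial_zh_{1,2}=h_3=\theta=0\quad\text{at }z=0,1.\tag4$$

Here $P$, $R$ and $\tau^2$ are the Prandtl, Rayleigh and Taylor numbers. All fields have period $L_j=2\pi/k_j$ in $x_j$, $j=1,2$. The volume means of $\mathbf v$ and $\mathbf h$ vanish, a condition preserved by the evolution, so no field is imposed.

Angle brackets denote the horizontal mean, and a field of zero horizontal mean is called *fluctuating*. The subscript $h$ marks the horizontal part of a vector, and $\Pi$ is the projection onto solenoidal fields.

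Extend the horizontal components evenly in $z$, and the vertical components and $\theta$ oddly. The fields become Fourier series with wave vectors $\boldsymbol\kappa=(\boldsymbol\kappa_h,\pi m)$, and we put $\kappa=|\boldsymbol\kappa|$. We use the norms

$$\|F\|=\sum|F_{\boldsymbol\kappa}|,\qquad[\![F]\!]=\sum\sup_t|F_{\boldsymbol\kappa}(t)|.$$

Both are submultiplicative; the second is of the type introduced in [16]. For functions of $z$ alone, a subscript 1 means that the norm of $\partial_zF$ is added.

Fix $\eta=1/P_m$, $s\in(0,1/20]$, $p_0>0$ and real $\rho_1,\rho_2$, and put $\delta=\sqrt s$. For large $k$ set

$$k_1=k,\qquad\tau=\delta k^3/\pi,\qquad P=p_0k^{-1/2},\qquad R=R_j+\rho_jk^2\quad(j=1,2).\tag5$$

Here $K_j^2=k_j^2+\pi^2$, and $R_j=(K_j^6+\pi^2\tau^2)/k_j^2$ is the critical Rayleigh number for rolls of wave number $k_j$ [14]. Since $\partial R_j/\partial k_j\sim(4-2s)k^3$, relations (5) determine $k_2=k(1+O(k^{-2}))$ and $R=(1+s+o(1))k^4$.

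Take $Pt$ as the new time, put $\mathbf v=Pk^{1/2}\mathbf u$ and $\theta=Pk^{-3/2}\vartheta$, and replace $\mathbf h$ by $P\mathbf h$. Then

$$\begin{aligned}
\partial_t\mathbf u&=\nabla^2\mathbf u+\Pi\big(\tau\mathbf u\times\mathbf e_3+Rk^{-2}\vartheta\mathbf e_3-k^{1/2}(\mathbf u\cdot\nabla)\mathbf u+k^{-1/2}(\mathbf h\cdot\nabla)\mathbf h\big),\\
P\partial_t\vartheta&=\nabla^2\vartheta+k^2u_3-p_0\,\mathbf u\cdot\nabla\vartheta,\\
\partial_t\mathbf h&=\eta\nabla^2\mathbf h+k^{1/2}\nabla\times(\mathbf u\times\mathbf h).
\end{aligned}\tag6$$

The constants $C,c>0$ below do not depend on $k$.

### 2.2 Neutral and damped modes

The harmonics with $\boldsymbol\kappa_h=\pm k_j\mathbf e_j$ and $|m|=1$ are called *critical*. Write the linear part of the first two equations as $M\partial_tX=LX$, with $X=(\mathbf u,\vartheta)$ and $M=\mathrm{diag}(1,P)$. In $L$ we replace $R$ by $R_j$ on the critical harmonics, and treat the difference as a forcing.

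Let $f_j$ be a combination of $\cos k_jx_j$ and $\sin k_jx_j$, and let $c_j=\tau/K_j^2$. Substitution shows that $L$ annihilates the rolls

$$\mathbf U_j=\frac{\pi\cos\pi z}{k_j^2}(\nabla f_j+c_j\nabla f_j\times\mathbf e_3)+f_j\sin\pi z\,\mathbf e_3,\qquad\Theta_j=\frac{k^2}{K_j^2}f_j\sin\pi z.\tag7$$

Put $f=f_1+f_2$, $a_j=\langle f_j^2\rangle$, $\mathbf U=\mathbf U_1+\mathbf U_2$ and $\Theta=\Theta_1+\Theta_2$. For bounded $f$,

$$\mathbf U=\delta k^{-1}\cos\pi z\,\nabla f\times\mathbf e_3+f\sin\pi z\,\mathbf e_3+O(k^{-1}).\tag8$$

Let $(\cdot,\cdot)$ be the volume mean of the scalar product. The adjoint neutral mode $X^*$ with planform $f^*(x_j)$ has velocity $\mathbf U^*$ given by (7) with $-c_j$ in place of $c_j$. Its temperature is $R_jk^{-2}K_j^{-2}f^*\sin\pi z$. We call $X$ *transversal* if it is fluctuating and $(X^*,MX)=0$ for all such modes.

**Lemma 1.** *Let $k$ be large. If $X(t)$ is transversal and $M\partial_tX=LX+F$, then*

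$$|X_{\boldsymbol\kappa}(t)|\le Ce^{-c\kappa^2t}|X_{\boldsymbol\kappa}(0)|+C\kappa^{-2}\sup_t|F_{\boldsymbol\kappa}|.$$

*Proof.* Let $w,\psi$ be the poloidal and toroidal components of $\mathbf u_{\boldsymbol\kappa}$ in an orthonormal basis. Put $\chi=|\boldsymbol\kappa_h|/\kappa$, $\Omega=\pi\tau m/\kappa$, $\omega=\Omega/\kappa^2$ and $\Gamma=\chi R/k^2$. Then

$$\dot w=-\kappa^2w-\Omega\psi+\Gamma\vartheta+F_w,\quad\dot\psi=-\kappa^2\psi+\Omega w+F_\psi,\quad P\dot\vartheta=-\kappa^2\vartheta+\chi k^2w+F_\vartheta.$$

For $m=0$ we have $w=\vartheta=0$, and the claim is immediate.

For the other non-critical harmonics, eliminating $\psi$ and $\vartheta$ gives a convolution equation for $w$. Put $x=k^4|\boldsymbol\kappa_h|^2/\kappa^6\le1+o(1)$. By the Cauchy–Schwarz inequality, the $L^1$ norm of the kernel is at most

$$\frac{\chi^2R}{\kappa^4}\int_0^\infty e^{-t}|\cos\omega t|\,dt\le(1+s+o(1))\,x\left(\frac{1+2\omega^2}{1+4\omega^2}\right)^{1/2}.$$

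If $x\le1-2s$, this is uniformly below 1. Otherwise $|\boldsymbol\kappa_h|=k_j$, because all other lattice vectors give $x\le1/4+o(1)$. Then $|m|\ge2$ and $\omega^2=sm^2x(1+o(1))\ge3s$. Since $(1+s)^2(1+6s)<1+12s$, the norm is again uniformly below 1.

The same holds with the weight $e^{c\kappa^2t}$ for small $c$. The Neumann series now bounds $w$, and the equations then bound $\vartheta$ and $\psi$.

For a critical harmonic put $y_1=\psi-\omega w$ and $y_2=\vartheta-\chi k^2w/\kappa^2$. The definition of $R_j$ gives $\dot w=-\Omega y_1+\Gamma y_2+F_w$, and

$$\dot y_1=-\kappa^2(1-\omega^2)y_1-\omega\Gamma y_2+F_\psi-\omega F_w,\qquad P\dot y_2=-\kappa^2y_2-P\chi k^2\kappa^{-2}\dot w+F_\vartheta.$$

Here $\omega^2\to s<1$, and the feedback on $y_2$ has norm $O(P)$. So the estimate holds for $y_1$ and $y_2$. Transversality reads $w-\omega\psi+P\Gamma\vartheta/\kappa^2=0$, which gives $|w|\le C(|y_1|+|y_2|)$. ∎

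The field $\Pi(\mathbf U\cdot\nabla)\mathbf U$ is fluctuating and has no critical harmonics. Define $X_2$, containing the same harmonics, by $LX_2=k^2(\Pi(\mathbf U\cdot\nabla)\mathbf U,0)$, and let $\mathbf W$ be its velocity.

The advective terms in the next lemma are nominally of order $k$. The first cancellation is familiar for planforms with a single wave number [6, 17].

**Lemma 2.** *For bounded $f$ and $f^*$, the quantities $\Pi(\mathbf U\cdot\nabla)\mathbf U$, $\mathbf U\cdot\nabla\Theta$, $X_2$ and $(\mathbf U^*,(\mathbf U\cdot\nabla)\mathbf W+(\mathbf W\cdot\nabla)\mathbf U)$ are $O(1)$.*

*Proof.* Replacing $k_2$ by $k$ changes the Fourier coefficients of the first three quantities by $O(k^{-1})$, and the last quantity by $O(1)$. So let $k_2=k$, and put $s_1=\pi^2c_1^2/k^2$ and $s_2=K_1^2/k^2$. From (7),

$$(\nabla\times\mathbf U)\times\mathbf U=\frac{\pi(s_1+s_2)}{2k^2}|\nabla f|^2\sin2\pi z\,\mathbf e_3+(s_1\cos^2\pi z-s_2\sin^2\pi z)f\nabla f-\frac{\pi^2c_1}{k^2}f\nabla f\times\mathbf e_3.$$

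Since $k^{-2}|\nabla f|^2+f^2=2(a_1+a_2+f_1f_2)$, this equals, up to a gradient,

$$\pi(s_1+s_2)(a_1+a_2+f_1f_2)\sin2\pi z\,\mathbf e_3-\frac{\pi^2c_1}{2k^2}\nabla(f^2)\times\mathbf e_3=O(1).$$

Likewise $\mathbf U\cdot\nabla\Theta=(\pi/s_2)(a_1+a_2+f_1f_2)\sin2\pi z$. Lemma 1, applied to a steady solution, gives $X_2=O(1)$.

The operator $L$ preserves planforms, and $\mathbf W$ is solenoidal. Hence

$$\mathbf W=\sum_g\big(k^{-1}\psi_g(z)\nabla g\times\mathbf e_3+w_g(z)g\,\mathbf e_3\big)+O(k^{-1}),$$

where $\psi_g,w_g$ are bounded and $g$ runs over the Laplace eigenfunctions $f_1^2-a_1$, $f_2^2-a_2$ and $f_1f_2$.

Only horizontal advection can contribute $O(k)$ to the last quantity. By (8), each such contribution is a multiple of $\langle f^*J(f,g)\rangle=\langle gJ(f^*,f)\rangle$, where $J$ is the horizontal Jacobian. If $f^*=f^*(x_1)$, then $J(f^*,f)=\partial_1f^*\,\partial_2f_2$. The mean of $g\,\partial_2f_2$ over $x_2$ vanishes, because $g$ is a polynomial in $f_1,f_2$. The case $f^*=f^*(x_2)$ is the same. ∎

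### 2.3 Slow and fast variables

Let $\mathbf B=\langle\mathbf h\rangle=(B_1,B_2,0)$, and define

$$\bar\Theta=-\frac{p_0}{4\pi}(a_1+a_2)\sin2\pi z,\qquad\mathbf b_0=k(-\eta\nabla^2)^{-1}\nabla\times(\mathbf U\times\mathbf B).$$

On the harmonics of $\mathbf b_0$ we have $|k^2/\kappa^2-1|\le C(1+|m|)/k$. For bounded $f$ and $\|\mathbf B\|_1$ it follows that

$$\mathbf b_0=(\eta k)^{-1}(\mathbf B\cdot\nabla)\mathbf U+O(k^{-1}).\tag9$$

Every state has a unique representation

$$(\mathbf u,\vartheta)=(\mathbf U,\Theta)+k^{-3/2}(X_2+\xi_X)+(k^{-3/2}\xi_u,\ \bar\Theta+\xi_\theta),\qquad\mathbf h=\mathbf B+k^{-1/2}(\mathbf b_0+\xi_b).\tag{10}$$

Here $\xi_X$ is transversal, $\xi_b$ is fluctuating, and $\xi_u,\xi_\theta$ depend on $z$ only. We use $y=(f,\mathbf B)$ and $\xi=(\xi_X,\xi_b,\xi_\theta,\xi_u)$ as coordinates. With $\varepsilon=k^{-1/8}$, their norms are

$$|y|=\|f\|+\|\mathbf B\|_1,\qquad|\xi|=\varepsilon^{-2}(\|\xi_X\|+\|\xi_b\|+\|\xi_\theta\|_1)+\varepsilon^{-1}\|\xi_u\|.\tag{11}$$

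Put $\mu(z)=\sin^2\pi z-s\cos^2\pi z$. The amplitude equations are

$$(1-s)\dot f_j=\Big(\rho_j-\frac{(1+s)p_0^2}4(a_1+a_2)-\frac2\eta\int_0^1\mu B_j^2\,dz\Big)f_j,\tag{12}$$

$$\partial_t\mathbf B=\eta\,\partial_z^2\mathbf B-\frac\delta\eta\nabla\times\big(\sin2\pi z\,(a_1B_1,a_2B_2,0)\big).\tag{13}$$

Let $\Phi_k^t$ and $\Phi_0^t$ be the evolution maps of (6) and of (12)–(13). Put $D\xi_u=\partial_z^2\xi_u+\tau\xi_u\times\mathbf e_3$, so that $\|e^{tD}\|\le e^{-\pi^2t}$.

**Proposition 3.** *Suppose $\Phi_0^ty_*$ exists for $0\le t\le t_1$, and let $0<t_0<t_1$. Then, for large $k$,*

$$\Phi_k^t(y,\xi)=(\Phi_0^ty;\ 0,0,0,e^{tD}\xi_u)+O(\varepsilon)$$

*in the norms (11), together with the first derivative in $(y,\xi)$. The estimate is uniform for $t_0\le t\le t_1$, $|\xi|\le1$ and $y$ in a fixed neighbourhood of $y_*$.*

*Proof.* We allow complex initial data with $|\xi|\le2$. Duhamel's formula and the contraction principle give a local solution with finite norms $[\![\cdot]\!]$. It depends analytically on the data and continues while these norms stay bounded. By Cauchy's inequalities it suffices to estimate $\Phi_k^t$ itself.

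Consider a time interval on which $[\![f]\!]+[\![\mathbf B]\!]_1$ exceeds its value for the limit solution by at most 1, and on which $[\![\xi_X]\!]$, $[\![\xi_b]\!]$, $[\![\xi_\theta]\!]_1$, $[\![\xi_u]\!]\le1$. We shall improve these bounds. Below, $O(\cdot)$ refers to $[\![\cdot]\!]$.

*Fluctuating flow and temperature.* Put $\mathbf u'=k^{3/2}(\mathbf u-\mathbf U)$ and $\mathbf b=\mathbf b_0+\xi_b$, and let $\vartheta'$ be the temperature in $X_2+\xi_X$. All three are $O(1)$.

The forcing of the fluctuating part of $X$ is $-k^{1/2}(\Pi(\mathbf U\cdot\nabla)\mathbf U,0)+G$. Here $G$ is the projected fluctuating part of

$$\begin{aligned}
G_u={}&\sum_j\rho_j\vartheta^{(j)}\mathbf e_3-k^{-1}\nabla\cdot(\mathbf U\otimes\mathbf u'+\mathbf u'\otimes\mathbf U+k^{-3/2}\mathbf u'\otimes\mathbf u')\\
&+k^{-1}\nabla\cdot(\mathbf B\otimes\mathbf b+\mathbf b\otimes\mathbf B+k^{-1/2}\mathbf b\otimes\mathbf b),\\
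G_\vartheta={}&-p_0\big(\mathbf U\cdot\nabla\Theta+u_3\partial_z\langle\vartheta\rangle+k^{-3/2}\nabla\cdot(\mathbf u'\Theta+\mathbf u\vartheta')\big),
\end{aligned}$$

and $\vartheta^{(j)}$ is the $j$th critical part of $\vartheta$. Hence

$$\sum(k/\kappa)\sup_t|G_{\boldsymbol\kappa}|\le C.\tag{14}$$

Pairing the equation with $X^*$ gives $\dot f=O(1)$. The term of order $k^{1/2}$ is cancelled by $X_2$. Therefore $M\partial_t\xi_X=L\xi_X+k^{3/2}G'$, where

$$G'=G-M\partial_t\big((\mathbf U,\Theta)+k^{-3/2}X_2\big)$$

also obeys (14). By Lemma 1, the forcing contributes $O(k^{-1/2})$ to $\xi_X$.

*Fluctuating field.* The forcing in the heat equation for $\xi_b$ is the fluctuating part of

$$-\partial_t\mathbf b_0+\nabla\times(k^{-1/2}\mathbf u'\times\mathbf B+k^{1/2}\mathbf u\times\mathbf b).$$

The mean field satisfies exactly

$$\partial_t\mathbf B=\eta\partial_z^2\mathbf B+\nabla\times\langle\mathbf u\times\mathbf b\rangle.\tag{15}$$

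Thus $\sum|m|^{-1}\sup_t|\partial_t\mathbf B_m|\le C$, and so $\partial_t\mathbf b_0=O(k)$. Since $\kappa\ge ck$ on fluctuating harmonics, the forcing contributes $O(k^{-1/2})$ to $\xi_b$.

*Mean temperature.* We have

$$P\partial_t\xi_\theta=\partial_z^2\xi_\theta-P\partial_t\bar\Theta-p_0\partial_z\big(\langle u_3\vartheta\rangle-(a_1+a_2)\sin^2\pi z\big).$$

The last bracket is $O(k^{-3/2})$, and $P\partial_t\bar\Theta=O(k^{-1/2})$. So the forcing contributes $O(k^{-1/2})$ to $[\![\xi_\theta]\!]_1$.

Since $k^{-1/2}=\varepsilon^4$, the three variables $\xi_X,\xi_b,\xi_\theta$ are $O(\varepsilon^2)$ throughout, and $O(\varepsilon^4)$ for $t\ge t_0$.

*Mean flow.* It obeys

$$\partial_t\xi_u=D\xi_u-\partial_z\big(k^2\langle u_3\mathbf u_h\rangle-\langle b_3\mathbf b_h\rangle\big).$$

The mean stresses of $\mathbf U$ alone and of $\mathbf b_0$ alone vanish, because $\langle f_j\partial_jf_j\rangle=0$. The bracket therefore equals $k^{1/2}S+O(\varepsilon^2)$, where $S=\langle U_3\mathbf u'_h+u_3'\mathbf U_h\rangle$.

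Only the harmonics of $\xi_X$ with $|\boldsymbol\kappa_h|=k_j$ enter $S$, and on them $|\Omega|\le Ck^2|m|$. The equation for $\xi_X$ and (14) give numbers $n_m$, with $\sum n_m\le C$, such that

$$|S_m|\le n_m,\qquad|\dot S_m|\le(k^2|m|+m^2)n_m\qquad(m\ne0).$$

On the $m$th harmonic, $D$ has eigenvalues $-\pi^2m^2\pm i\tau$. Integration by parts in time yields

$$\Big|\int_0^te^{(t-t')D}mS_m\,dt'\Big|\le C\,\frac{|m|+k^2}{m^2+\tau}\,n_m\le\frac{Cn_m}k.$$

Hence $\xi_u=e^{tD}\xi_u(0)+O(\varepsilon^2)$.

*Roll amplitudes.* Pair the equation with $X^*$. The left-hand side is $\frac12(1-s+O(k^{-1/2}))\langle f^*\dot f_j\rangle$. By Lemma 2 and the bounds on $\xi$, the inertial terms contribute $O(\varepsilon)$. The term $\mathbf U\cdot\nabla\Theta$ has no critical harmonics.

Up to $O(\varepsilon)$, three multiples of $\langle f^*f_j\rangle$ remain:

- Buoyancy gives $\rho_j/2$.
- The mean temperature gives $-(1+s)p_0\int_0^1\sin^2\pi z\,\partial_z\bar\Theta\,dz=-(1+s)p_0^2(a_1+a_2)/8$.
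- By (9), the leading Lorentz force is $-\eta^{-1}\sum_jB_j^2\mathbf U_j$. It gives $-\eta^{-1}\int_0^1\mu B_j^2\,dz$.

This is (12) with an error $O(\varepsilon)$.

*Mean field.* By (8), $\langle\mathbf U_j\times\partial_j\mathbf U_j\rangle=-\delta ka_j\sin2\pi z\,\mathbf e_j+O(1)$. Together with (9), this turns (15) into (13) with an error $\partial_zO(\varepsilon)$. The Duhamel integral of that error is $O(\varepsilon)$ in $[\![\cdot]\!]_1$.

To compare $y(t)$ with $\Phi_0^ty$, insert the weight $e^{-\gamma t}$ in $[\![\cdot]\!]$. The nonlinearities in (12)–(13) are locally Lipschitz, with the loss of one derivative of $\mathbf B$. Duhamel's integral recovers this derivative with the factor $|m|/(\gamma+\eta\pi^2m^2)\le C\gamma^{-1/2}$, and gives the factor $1/\gamma$ in (12). For a large fixed $\gamma$, the difference is therefore $O(\varepsilon)$.

All the assumed bounds have been improved, so they hold up to $t_1$. ∎

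## 3. Results of the analysis

**Theorem 1.** *For every $P_m>0$ there are $s,p_0,\rho_1,\rho_2$ such that, for all sufficiently large $k$, system (1)–(4) with parameters (5) has a smooth $T$-periodic solution with the following properties.*

1. *At no time does $\langle\mathbf h\rangle$ vanish identically. After time $T/2$, $\mathbf h$ reverses, while $\mathbf v$ and $\theta$ repeat.*
2. *The solution is parity-invariant, and symmetric about a vertical axis with the time shift $T/2$.*
3. *Every solution with the same spatial periods and zero volume means of $\mathbf v,\mathbf h$ that starts sufficiently close to it in $H^2$ converges to a translate of it in $(x_1,x_2,t)$. The convergence is exponential in time and uniform in space.*

*Such dynamos exist on an open set of the parameters $(P,P_m,\tau,R,L_1,L_2)$.*

**Theorem 2.** *Let $P=1$, $0<d<1/4$ and $\sigma>0$. There are $\tau$ and $L_1=L_2$ such that, for every sufficiently large $P_m$ and a suitable $R$, system (1)–(4) has a time-periodic solution with $\mathbf h\not\equiv0$. The fields $\mathbf v,\mathbf h,\theta$ are invariant under rotation by $\pi/2$ about a vertical axis, and at all times*

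$$|\mathbf h(\mathbf x,t)|\le\sigma\max|\mathbf h(\cdot,t)|\qquad\text{if }|z-\tfrac14|\ge d\text{ and }|z-\tfrac34|\ge d.$$

### 3.1 The threshold of generation

For constant $a_j>0$ put $\mathcal B=\sqrt{a_1}B_1-i\sqrt{a_2}B_2$. Then (13) becomes $\partial_t\mathcal B=\pi^2\eta H_\beta\mathcal B$, where

$$H_\beta\mathcal B=\pi^{-2}\big(\mathcal B''+2\pi i\beta(\mathcal B\sin2\pi z)'\big),\qquad\beta=\frac{\delta\sqrt{a_1a_2}}{2\pi\eta^2}.$$

This is Soward's eigenvalue problem [6]. Write $\mathcal B=\sum_{m\ge1}i^{\lfloor m/2\rfloor}d_m\cos m\pi z$. The equation $H_\beta\mathcal B=\Lambda\mathcal B$ becomes

$$(m+\Lambda/m)d_m=\beta(d_{m-2}+d_{m+2}),\qquad d_0=0,\quad d_{-1}=id_1.\tag{16}$$

Even and odd $m$ decouple. Multiplying by $\bar d_m$ and summing gives

$$\Lambda\sum|d_m|^2/m=-\sum m|d_m|^2+2\beta\,\mathrm{Re}\sum d_m\bar d_{m+2}+i\beta|d_1|^2.\tag{17}$$

Thus even modes have real eigenvalues. For $\beta>0$, odd modes have $\mathrm{Im}\,\Lambda>0$, since $d_1=0$ would force all $d_m$ to vanish.

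**Lemma 4.** *There is $\beta_*\in(0,1.7)$ at which $H_\beta$ has a simple, non-zero, purely imaginary eigenvalue $\Lambda$, with $\mathrm{Re}\,d\Lambda/d\beta>0$. Its eigenfunction $\phi$ is odd about the mid-plane. All other eigenvalues have negative real parts.*

*Proof.* Let $0<\beta\le1.7$. For even modes, sum the inequalities

$$4|d_md_{m+2}|\le\frac8{m+2}|d_m|^2+\frac{m+2}2|d_{m+2}|^2.$$

The result is $4\sum|d_md_{m+2}|\le\sum m|d_m|^2$, so $\Lambda<0$ by (17).

Now consider odd modes with $\mathrm{Re}\,\Lambda\ge0$, normalised by $d_1=1$. The equations for $m\ge3$ are strictly diagonally dominant. Their unique bounded solution is given by the continued fraction

$$t_m=\beta\frac{d_m}{d_{m-2}}=\frac{\beta^2}{m+\Lambda/m-t_{m+2}}.$$

Backward induction in its truncations gives $|t_m|\le1/2$ for $m\ge7$, $|t_5|\le0.643$ and $|t_3|\le1.23$. It also gives

$$|d_3|\le0.722,\qquad|d_5/d_3|\le0.378,\qquad|d_m/d_{m-2}|\le0.262\quad(m\ge7).\tag{18}$$

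From $|\partial_\Lambda t_m|\le|d_m/d_{m-2}|^2(1/m+|\partial_\Lambda t_{m+2}|)$ we obtain the bounds $0.02$, $0.032$ and $0.2$ for $m\ge7$, $m=5$ and $m=3$. The remaining equation of (16),

$$\Lambda=i\beta-1+t_3(\Lambda),\tag{19}$$

therefore has at most one root with $\mathrm{Re}\,\Lambda\ge0$.

Take $\beta=1.7$ and the rectangle $0\le\mathrm{Re}\,\Lambda\le1/4$, $0.4\le\mathrm{Im}\,\Lambda\le1.7$. There $|\Lambda/5-t_7|\le0.85$, so $\mathrm{Re}\,t_5\in[0.49,0.7]$ and $|\mathrm{Im}\,t_5|\le0.11$. The denominator of $t_3$ then has real part in $[2.3,2.6]$ and imaginary part in $(0,0.68]$. Hence $\mathrm{Re}\,t_3\ge1.04$ and $\mathrm{Im}\,t_3<0$.

The right-hand side of (19) thus maps the rectangle into itself, and its fixed point has positive real part. At $\beta=0$ all eigenvalues are negative. By continuity, the largest real part vanishes at some $\beta_*\in(0,1.7)$.

At $\beta_*$ put $N_1=\sum md_m^2$ and $N_2=\sum d_m^2/m$. By (19), $\mathrm{Re}\,d_3=1/\beta_*$, so

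$$\mathrm{Re}\,d_3^2=2/\beta_*^2-|d_3|^2\ge0.17.$$

By (18), $\sum_{m\ge5}m|d_m|^2\le0.42$. It follows that $\mathrm{Re}\,N_1\ge1.09$, $|\mathrm{Im}\,N_1|\le2$ and $|N_2-1|\le0.2$.

The matrix in (16) is symmetric. Hence $N_2\ne0$ excludes a Jordan block, and differentiation gives $\beta\,d\Lambda/d\beta=\Lambda+N_1/N_2$. Finally, $\mathrm{Re}(N_1\bar N_2)\ge1.09\cdot0.8-2\cdot0.2>0$. ∎

### 3.2 A stable cycle of the amplitude equations

The function $\phi$ does not depend on $s$. We fix $s\in(0,1/20]$ so small that $\int_0^1\mu|\phi|^2dz>0$. This says that, on average, the field inhibits the rolls. Both of the constants

$$\gamma_1=\frac2{\eta(1-s)}\int_0^1\mu|\phi|^2dz,\qquad\gamma_2=\frac{\pi^2\eta\beta_*}2\,\mathrm{Re}\frac{d\Lambda}{d\beta}$$

are then positive.

**Lemma 5.** *For every $\eta>0$ there are $p_0,\rho_1,\rho_2$ for which (12)–(13) has a $T_0$-periodic solution with $a_j>0$ and with $\mathbf B\ne0$ odd about the mid-plane. It satisfies $a_j(t+T_0/2)=a_j(t)$ and $\mathbf B(t+T_0/2)=-\mathbf B(t)$. In the variables $(a_1,a_2,\mathbf B)$, the Floquet multiplier 1 is simple and all others lie inside the unit circle.*

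*Proof.* Choose positive $a_1^*\ne a_2^*$ for which $\beta=\beta_*$. For small $\nu>0$ define the parameters by

$$\frac{(1+s)p_0^2}{2(1-s)}=\nu,\qquad\frac{2\rho_j}{1-s}=\nu(a_1^*+a_2^*)+\nu^2\frac{\gamma_1}{a_j^*}.$$

Substitute $a_j=a_j^*e^{\nu l_j}$ and $\sqrt{a_1}B_1-i\sqrt{a_2}B_2=\nu\mathcal B$. Let $\mathcal B_1,\mathcal B_2$ be the real and imaginary parts of $\mathcal B$. Then

$$\dot l_j=\nu\Big(\frac{\gamma_1}{a_j^*}-a_1^*l_1-a_2^*l_2-\frac4{\eta(1-s)a_j^*}\int_0^1\mu\mathcal B_j^2dz\Big)+O(\nu^2),$$

$$\partial_t\mathcal B=\pi^2\eta H_\beta\mathcal B+O(\nu^2),\qquad\beta=\beta_*e^{\nu(l_1+l_2)/2}.$$

This semilinear parabolic system is smooth in $\nu$, including at $\nu=0$.

Write $\mathcal B=e^{l_3+i\varphi}\phi+\mathcal B_-$, with $\mathcal B_-$ in the stable subspace of $H_{\beta_*}$. Follow the solution from $\varphi=0$ to $\varphi=\pi$, and then reverse the sign of $\mathcal B$. With $t_*=(\pi\eta\,\mathrm{Im}\,\Lambda)^{-1}$, this smooth return map has the form

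$$l\mapsto l+\nu t_*\big(V(l)+O(\|\mathcal B_-\|_1)\big)+O(\nu^2),\qquad\mathcal B_-\mapsto-e^{\pi^2\eta t_*H_{\beta_*}}\mathcal B_-+O(\nu).$$

Averaging over $\varphi$ gives

$$V_j=\frac{\gamma_1}{a_j^*}(1-e^{2l_3})-a_1^*l_1-a_2^*l_2\quad(j=1,2),\qquad V_3=\gamma_2(l_1+l_2).$$

We have $V(0)=0$. With $\gamma_3=2\gamma_1\gamma_2/(a_1^*a_2^*)$, the characteristic polynomial of $V'(0)$ is

$$\lambda^3+(a_1^*+a_2^*)\lambda^2+\gamma_3(a_1^*+a_2^*)\lambda+\gamma_3(a_1^*-a_2^*)^2.$$

Since $(a_1^*+a_2^*)^2>(a_1^*-a_2^*)^2>0$, the Routh–Hurwitz criterion shows that all its roots have negative real parts. This is where unequal rolls, and hence a rectangular cell, are needed.

To find a fixed point, first solve the second equation for $\mathcal B_-=O(\nu)$. Then divide the first by $\nu$ and solve it for $l=O(\nu)$. Both steps use the implicit function theorem.

The off-diagonal blocks of the derivative of the map are $O(\nu)$. So three of its eigenvalues are $1+\nu t_*\lambda+o(\nu)$, and the others stay uniformly inside the unit circle. The construction can also be carried out among odd fields, so by uniqueness $\mathbf B$ is odd. It remains to fix a small $\nu$. ∎

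### 3.3 Stable dynamos: proof of Theorem 1

Let $y_*$ be a point on the cycle of Lemma 5, with $f_j$ proportional to $\cos k_jx_j$. Let $\Sigma$ be the space of states with the following two symmetries:

- $\mathbf u,\vartheta$ are symmetric and $\mathbf h$ is antisymmetric about the axis $x_1=x_2=0$;
- the state is parity-invariant about the point $(L_1/4,L_2/4,1/2)$.

This space is invariant under (6), and the decomposition (10) respects both symmetries. In $\Sigma$ the planforms are cosines, $\mathbf B$ is odd and $\xi_u=0$. Let $\mathcal S$ be the symmetry $\mathbf h\mapsto-\mathbf h$.

*Existence.* Within $\Sigma$, the derivative of $\mathcal S\Phi_0^{T_0/2}$ at $y_*$ has the simple eigenvalue 1, with eigenvector $\dot y_*$. Let $\ell$ be the left eigenvector with $\ell(\dot y_*)=1$. For $t$ near $T_0/2$, consider the equations

$$\mathcal S\Phi_k^t(Z)-Z=\chi\,(\dot y_*,0),\qquad\ell(y-y_*)=0$$

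for $Z=(y,\xi)\in\Sigma$ and $\chi\in\mathbb R$.

For the limit map, the derivative in $(Z,\chi)$ is invertible. The limit solution satisfies $\chi_0(T_0/2)=0$, and applying $\ell$ shows that $\chi_0'(T_0/2)=1$.

By Proposition 3 and the contraction principle, for large $k$ there is a solution $(Z_k(t),\chi_k(t))$. It is continuous in $t$ and lies within $O(\varepsilon)$ of the limit solution. Hence $\chi_k$ vanishes at some $t_k\to T_0/2$.

The trajectory through $Z=Z_k(t_k)$ has period $2t_k$, which is $T=2t_k/P$ in the original time. It is smooth by parabolic regularity, and it has properties 1 and 2.

*Stability.* We now drop all symmetry restrictions. Equation (12) conserves the phases of the two rolls. So the multiplier 1 of $\Phi_0^{T_0}$ at $y_*$ has multiplicity three. Choose $\varrho<1$ larger than $e^{-\pi^2T_0}$ and than the moduli of all the other multipliers.

By Proposition 3, the derivative of $\Phi_k^{2t_k}$ at $Z$ differs by $o(1)$ in norm from

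$$\mathrm{diag}\big((\Phi_0^{T_0})'(y_*),\,0,\,0,\,0,\,e^{2t_kD}\big).$$

The resolvent of this operator is bounded on $|\lambda|=\varrho$, uniformly in $k$. Therefore the multipliers of the true orbit outside this circle have total algebraic multiplicity three.

The vectors $\partial_tZ$, $\partial_1Z$ and $\partial_2Z$ are eigenvectors with multiplier 1. They are independent: $\partial_tZ\ne0$ has no sine planform, while $\partial_jZ$ has a non-zero planform proportional to $\sin k_jx_j$. They thus account for all three multipliers.

The translates of $Z$ in $(x_1,x_2,t)$ form a compact three-dimensional manifold of fixed points of the smooth map $\Phi_k^{2t_k}$. Its transverse spectrum lies in $|\lambda|<\varrho$. By the principle of linearised stability for such manifolds, every nearby trajectory converges exponentially to one of these fixed points (see [18], Chapters 8 and 9). For fixed $k$, the topology of (11) is weaker than that of $H^2$ and stronger than the uniform one. This proves property 3.

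Finally, the cycle of Lemma 5 persists under small changes of $(s,p_0,\rho_1,\rho_2,\eta)$, and all our estimates are locally uniform in these constants. Together with $k$, they parametrise an open set of the six physical parameters. ∎

### 3.4 Dynamos concentrated inside the layer: proof of Theorem 2

**Lemma 6.** *For large $\beta$, exactly one eigenvalue $\Lambda$ of the odd modes has maximal real part. It is simple, $\mathrm{Re}\,\Lambda=\beta^2+O(\beta)$, and $\mathrm{Re}\,d\Lambda/d\beta>0$. If its eigenfunction is normalised by $\max|\phi|=1$, then $\phi$ and $\int_0^z\phi$ are $O(\beta^{-n})$ for every $n$, uniformly outside any fixed neighbourhood of $z=1/4$ and $z=3/4$.*

*Proof.* Put $\zeta=2\pi z$, $w=(\beta/2)\cos\zeta$ and $\int_0^z\phi=e^{iw}\psi$. The eigenvalue problem for odd modes becomes

$$(H^0+iw)\psi=E\psi,\qquad H^0=-\partial_\zeta^2+w^2,\qquad\psi(0)=\psi'(\pi)=0,$$

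with $\Lambda=\beta^2-4E$.

The potential $w^2$ has a single, non-degenerate zero at $\pi/2$. By the harmonic approximation [19], the two lowest eigenvalues of $H^0$ are $(1/2+o(1))\beta$ and $(3/2+o(1))\beta$. Since $w^2\le H^0$, we have in $L^2$

$$\|w(H^0-E)^{-1}\|\le\sup_{E'\in\,\mathrm{spec}\,H^0}\frac{\sqrt{E'}}{|E'-E|}\le C\beta^{-1/2}$$

whenever $\mathrm{Re}\,E\le\beta$ and $|E-\beta/2|\ge\beta/4$.

Thus $H^0+iw$ has exactly one eigenvalue with $\mathrm{Re}\,E\le\beta$, and it is simple. Its $L^2$-normalised eigenfunction is within $O(\beta^{-1/2})$ of the real ground state of $H^0$. Since $\int w^2|\psi|^2\le\mathrm{Re}\,E\le\beta$,

$$\frac{dE}{d\beta}=\frac{\int(2w^2+iw)\psi^2}{\beta\int\psi^2}=O(1).$$

Hence $d\Lambda/d\beta=2\beta+O(1)$.

For a smooth real cut-off $\chi$ vanishing near $\pi/2$,

$$\int|(\chi\psi)'|^2+\int(w^2-\mathrm{Re}\,E)\chi^2|\psi|^2=\int\chi'^2|\psi|^2.$$

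On the support of $\chi$ we have $w^2-\mathrm{Re}\,E\ge c\beta^2$. Iterating with nested cut-offs, and then using the equation, shows that $\psi,\psi'=O(\beta^{-n})$ away from $\pi/2$. Renormalisation preserves this, because $\max|\phi|\ge\max|\psi|\ge\pi^{-1/2}$. ∎

We now choose, in this order, a large $\beta$, a large $k$ and a large $P_m$. Relations (5) are no longer imposed. Put $q=\pi\sqrt{\mathrm{Re}\,\Lambda}$, $\omega_0=\pi^2\mathrm{Im}\,\Lambda>0$ and $L_1=L_2=2\pi/q$. All fields are taken to be invariant under rotation by $\pi/2$ about the axis $x_1=x_2=0$. In particular, $\langle\mathbf v\rangle=\langle\mathbf h\rangle=0$.

*The large-scale mode.* Consider the operator

$$\mathcal M\mathbf B=\nabla^2\mathbf B-2\pi\beta\,\nabla\times(\mathbf B_h\sin2\pi z).$$

Each quadruple of horizontal wave vectors obtained by rotating $\mathbf Q\ne0$ carries two real profiles. They are the components $B_\parallel$ and $B_\perp$ of $\mathbf B_h$ along and across $\mathbf Q$.

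Solenoidality makes the vertical mean of $B_\parallel$ vanish, and the vertical mean of $B_\perp$ decays at the rate $|\mathbf Q|^2$. On profiles of zero mean, $\mathcal M$ acts on $B_\parallel-iB_\perp$ as $\pi^2H_\beta-|\mathbf Q|^2$.

By Lemma 6 and (17), the only non-zero imaginary eigenvalues of $\mathcal M$ are $\pm i\omega_0$, and they are simple. The corresponding real oscillating field satisfies

$$|\mathbf B_h|^2=|\phi(z)|^2(\sin^2qx_1+\sin^2qx_2),\qquad|B_3|\le2q\Big|\int_0^z\phi\Big|.$$

Since $q=O(\beta)$, we can fix $\beta$ so large that $q>2$ and this field obeys the inequality of the theorem with $\sigma/2$.

*Generation by squares.* Let $k=2^nq$ and $\pi^2\tau^2=(k^2+\pi^2)^2(2k^2-\pi^2)$. Then $k$ is the unique wave number minimising the critical Rayleigh number. Let $\mathbf U$ be given by (7) with $f=\cos kx_1+\cos kx_2$, so that (8) holds with $\delta=\sqrt2$. Consider

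$$\mathcal L_A\mathbf h=\nabla^2\mathbf h+Ak^{1/2}\nabla\times(\mathbf U\times\mathbf h),\qquad A^2=2\sqrt2\,\pi\beta,$$

and let $A$, and with it $\beta$, vary in a small complex neighbourhood of this value.

For $\mathrm{Re}\,\lambda\ge-1$, the eigenvalue problem is $\mathbf h=\mathcal K\mathbf h$, where

$$\mathcal K=Ak^{1/2}(\lambda-\nabla^2)^{-1}\nabla\times(\mathbf U\times\cdot\,).$$

Split the harmonics into those with $|\boldsymbol\kappa_h|<k/4$ (index 0) and the rest (index 1). Then $\mathcal K_{00}=0$, $\mathcal K_{01}=O(k^{1/2})$ and $\mathcal K_{10},\mathcal K_{11}=O(k^{-1/2})$. Eliminating the second group leaves

$$\mathbf B=\big(\mathcal K_{01}\mathcal K_{10}+O(k^{-1/2})\big)\mathbf B,\qquad\mathbf h=\mathbf B+O(k^{-1/2}).$$

On each fixed harmonic, $\mathcal K_{10}\mathbf B=Ak^{-3/2}((\mathbf B_h\cdot\nabla)\mathbf U+O(1))$. The calculation leading to (13) then gives

$$\mathcal K_{01}\mathcal K_{10}\mathbf B\to-2\pi\beta(\lambda-\nabla^2)^{-1}\nabla\times(\mathbf B_h\sin2\pi z)\qquad(n\to\infty).$$

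Both sides are bounded by $C\kappa/|\lambda+\kappa^2|$, which tends to zero as $\kappa+|\lambda|\to\infty$. Since $\|\cdot\|$ is an $\ell^1$ norm, the convergence holds in operator norm, uniformly in $\lambda$ and $A$.

By the operator Rouché theorem [20], uniformly small analytic perturbations preserve the number of characteristic values inside a contour, counted with multiplicity. So $\mathcal L_A$ has a simple eigenvalue near $i\omega_0$. This eigenvalue, its derivative in $A$ and its eigenfunction converge to those of $\mathcal M$.

For large $n$, the eigenvalue therefore crosses the imaginary axis transversally, at some real $A$ and a point $i\omega$ near $i\omega_0$. There are no imaginary eigenvalues of modulus $2\omega_0$ or more. Fix such an $n$, large enough that the eigenfunction obeys the inequality of the theorem with $3\sigma/4$.

*The nonlinear regime.* For $P=1$, the growth rates of hydrodynamic perturbations of the conductive state belong to the list

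$$-\kappa^2,\qquad-\kappa^2\pm\kappa^{-1}\big(R|\boldsymbol\kappa_h|^2-\pi^2\tau^2m^2\big)^{1/2}\quad(m\ne0).$$

At the critical $R$ all have negative real parts, except for a zero at $|\boldsymbol\kappa_h|=k$, $|m|=1$. The equation $n_1^2+n_2^2=4^n$ forces $n_1n_2=0$, so this zero is simple in our symmetry class.

Bifurcation from a simple eigenvalue [21] gives a smooth branch of steady flows $\mathbf v=e\mathbf U+O(e^2)$, with $R=R(e)$. Put $e=\eta k^{1/2}A$, where $\eta=1/P_m$. The induction operator of this flow is $\eta(\mathcal L_A+O(\eta))$. The crossing, the absence of resonances and the concentration estimate therefore persist for all large $P_m$. Fix any such $P_m$.

In the time $t'=\eta\omega t$, we seek $\pi$-periodic $\mathbf v,\theta$ and a $\pi$-antiperiodic $\mathbf h$. Treat $R$ as an unknown, and require the time mean of the amplitude of $\mathbf U$ in $\mathbf v$ to equal $e$. The linearisation of (1), (3) and this constraint is invertible:

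- On the time mean, it is the bordered operator that produces the steady branch.
- On the other time harmonics there is no resonance, because the only hydrodynamic eigenvalue near the imaginary axis is simple, and hence real.

The implicit function theorem expresses $(\mathbf v,\theta,R)$ as the steady solution plus terms at least quadratic in $\mathbf h$. Equation (2) becomes

$$\omega\,\partial_{t'}\mathbf h=(\mathcal L_A+O(\eta))\mathbf h+O(\|\mathbf h\|^3).$$

On odd time harmonics, its linear part at the crossing has a two-dimensional kernel and cokernel. By transversality, the derivatives in $A$ and $\omega$ span the cokernel.

We finish as in the proof of the Hopf theorem [21]. Write $\mathbf h=r(\mathbf h_0+\mathbf h_1)$, where $\mathbf h_0$ is the oscillating eigenmode and $\mathbf h_1$ lies in a complement of the kernel. Divide by $r$, and solve for $(\mathbf h_1,A,\omega)$ by the implicit function theorem. Then $\mathbf h_1\to0$ uniformly as $r\to0$, so every small $r\ne0$ gives the required solution. ∎

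## 4. Conclusion

We have proved that free thermal convection in a rotating layer sustains stable dynamos having the symmetries sought in [1], and that it does so at every magnetic Prandtl number. We have also proved that perfectly conducting boundaries are compatible with arbitrarily sharp, permanent concentration of a symmetric field inside the layer.

The parameters differ from those simulated in [1]. Theorem 1 uses rapid rotation, a small kinematic Prandtl number and a narrow, nearly square cell, and we give no explicit lower bound for $k$. Its dynamos have weak fields: the ratio of magnetic to kinetic energy is $O(1/k)$.

We claim no stability for the regimes of Theorem 2, and expect them to be unstable to the horizontally uniform fields that their symmetry excludes. Proofs of existence for the steady and heteroclinic dynamos observed in [1] remain to be found.
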